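# Odds-on trees without partition trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Devroye, Douïeb, Dujmović, King and Morin showed that a filter of size $O(n^\varepsilon)$ makes any $O(\log n)$-time search structure over $\mathbb R^d$ as fast in expectation, up to a constant factor, as the best linear decision tree. We give a short elementary proof. Our filter locates the query among the hyperplanes spanned by a random sample. If this does not determine the answer, it squares the sample size and tries again. The analysis consists of Carathéodory's theorem, a symmetry argument and a union bound.

## 1. The theorem and earlier proofs

Fix a dimension $d\ge1$ and work on the real RAM. Let $\mathcal P:\mathbb R^d\to A$ be a query problem and let $D$ be any probability measure on $\mathbb R^d$. As in [2], we have three oracles.

- The **Backup Oracle** computes $\mathcal P(q)$ in $O(\log n)$ time.
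- The **Sampling Oracle** returns an independent sample from $D$.
- The **Interference Oracle** decides whether $\mathcal P$ is constant on a given simplex.

The last two are used only during preprocessing. Simplices are closed and may be unbounded or lower-dimensional: a simplex is the intersection of a $k$-flat with at most $k+1$ closed halfspaces. Remark 1 discusses this convention.

A *linear decision tree* is a binary tree whose internal nodes test linear inequalities in the query. Each edge therefore carries a halfspace, open or closed. The tree *solves* $\mathcal P$ if every $q\in\mathbb R^d$ reaches a leaf labelled $\mathcal P(q)$. We write $\mu_D(T^*)$ for the expected depth of the leaf of $T^*$ reached by $q\sim D$.

**Theorem** (Bose et al. [2]). *For every constant $\varepsilon>0$, a tree of size $O(n^\varepsilon)$ can be built in $O(n^\varepsilon)$ time plus $O(n^\varepsilon)$ calls to the Sampling and Interference Oracles, with the following properties. Together with the Backup Oracle, it computes $\mathcal P(q)$ for every $q\in\mathbb R^d$. For $q\sim D$, its expected query time is*
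$$O(\mu_D(T^*)+1)$$
*for every linear decision tree $T^*$ that solves $\mathcal P$.*

As in [2], the expectation is over the query and the samples used in the construction. The implied constants depend on $d$ and $\varepsilon$, but not on $D$ or $T^*$.

**Earlier proofs.** The proof in [2] builds a partition tree on a sample using Matoušek's simplicial partition theorem [10]. It transfers the properties of this tree to $D$ by a Vapnik–Chervonenkis inequality. It then splits the leaves into families in general position and compares entropies, using Shannon's theorem and a lemma of Collette et al. [6]. A planar version appears in [3].

Afshani, Barbay and Chan [1] had earlier obtained an almost identical data structure, as the authors of [2] later acknowledged. Their analysis, in terms of the minimum entropy of a partition into simple regions, is the most direct previous one that I know. It also rests on the partition theorem, whose proof uses cuttings, a test-set lemma and iterative reweighting.

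**What is new.** We prove the full theorem with a different tree and a different analysis. We use no partition theorem, cuttings, ε-nets, uniform convergence or entropy. Two observations make this possible.

1. The cells need not be balanced or have a low crossing number. It suffices that a fixed hyperplane rarely cuts the cell of a random query. The hyperplanes spanned by a random sample already have this property (Section 3).
2. The first $t$ levels of $T^*$ carry fewer than $2^{t+1}$ halfspaces. A union bound then shows that a sample of size $4^t$ settles nearly all the queries that $T^*$ settles in $t$ steps (Section 4).

**Borrowed ideas.** Writing a halfspace as a positive combination of halfspaces spanned by given points underlies Matoušek's test-set lemma [10]. It also underlies the container lemma of Braverman, Kol, Moran and Saxena [4], who combine it with an ε-net. Our lemma is a variant of theirs in which a leave-one-out argument, in the style of [9, 12], replaces the ε-net. Repeated squaring is a standard device [5, 8]. None of these results is used in the proof.

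## 2. Textbook tools

The only outside result we need is the Minkowski–Carathéodory theorem for cones [11, Chapters 7 and 8].

> **(C)** Let $Q\subseteq\mathbb R^{d+1}$ be defined by finitely many non-strict homogeneous linear inequalities, and suppose $Q$ contains no line. Then every element of $Q$ is a sum of at most $d+1$ linearly independent vectors on extreme rays of $Q$. Each extreme ray satisfies $d$ linearly independent constraints with equality.

We also use two standard subroutines, for which any polynomial bound will do. For completeness they are proved in Section 5. Let $N\ge2$.

> **(A) Point location** (Dobkin and Lipton [7]). Given at most $N$ affine functions on $\mathbb R^d$, one can build in $N^{O(1)}$ time a linear decision tree of depth $O(\log N)$ with the following properties. Each function has a constant sign ($+$, $0$ or $-$) on the set of points reaching any one leaf. Each leaf stores a point that reaches it.

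> **(B) Testing a polyhedron.** Let $C$ be a nonempty intersection of at most $N$ closed halfspaces that contains no line. One can decide whether $\mathcal P$ is constant on $C$ using $N^{O(1)}$ time and Interference Oracle calls.

## 3. A fixed halfspace rarely cuts the query's cell

Let $E=\{0,e_1,\dots,e_d\}$, and let $S$ be a finite list of points. An *$S$-halfspace* is a closed halfspace whose boundary contains $d$ affinely independent points of $S\cup E$. The *cell* of a point $x$ is
$$C_S(x)=\text{the intersection of all $S$-halfspaces that contain }x .$$
Since $E$ spans the coordinate hyperplanes, every cell lies in an orthant and so contains no line.

**Lemma.** *Let $H$ be an open or closed halfspace. If $q$ and the $m$ points of $S$ are drawn independently from $D$, then*
$$\Pr\big[\,q\in H\ \text{ and }\ C_S(q)\not\subseteq H\,\big]\le\frac{d(d+1)}{m+1}.$$

*Proof.* Fix any points $x_0,\dots,x_m$, not necessarily distinct, and let $S_i$ be this list with entry $i$ removed. Call $i$ *bad* if $x_i\in H$ and $C_{S_i}(x_i)\not\subseteq H$. For independent samples from $D$, all indices are equally likely to be bad. It therefore suffices to show that at most $d(d+1)$ indices are bad.

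Choose a closed halfspace $\{f\ge0\}\subseteq H$, with $f$ affine, that contains every $x_i$ lying in $H$. Let $Q$ be the cone of affine functions $g$ such that, for each $y\in E\cup\{x_0,\dots,x_m\}$,
$$g(y)\ge0\ \text{ if } f(y)\ge0,\qquad\quad g(y)\le0\ \text{ if } f(y)<0 .$$
Then $f\in Q$. Also $Q$ contains no line, because only the zero function vanishes on all of $E$. By (C),
$$f=g_1+\dots+g_k,\qquad k\le d+1,$$
where each $g_j\in Q$ is nonzero and vanishes at $d$ affinely independent points of $E\cup\{x_0,\dots,x_m\}$. For each of these points that is not in $E$, mark one index at which it occurs. At most $d(d+1)$ indices are marked.

Suppose $i$ is unmarked and $x_i\in H$. Since $i$ is unmarked, each $\{g_j\ge0\}$ is an $S_i$-halfspace. It contains $x_i$, because $f(x_i)\ge0$ and $g_j\in Q$. Hence
$$C_{S_i}(x_i)\ \subseteq\ \bigcap_j\{g_j\ge0\}\ \subseteq\ \{f\ge0\}\ \subseteq\ H,$$
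so $i$ is not bad. ∎

## 4. Proof of the theorem

Let $\delta>0$ be a small constant, chosen below. Throughout this section, $t$ ranges over the powers of two $1,2,4,\dots$ that are at most $\delta\log_2n$. If there are none, then $n=O(1)$ and the Backup Oracle alone suffices.

**Construction.** For each $t$, build *stage $t$* as follows.

1. Draw a sample $S_t$ of $4^t$ points from $D$.
2. Apply (A) to the $2^{O(t)}$ hyperplanes spanned by $S_t\cup E$. All points reaching the same leaf have the same cell.
3. At each leaf, with stored point $x$, use (B) to test whether $\mathcal P$ is constant on $C_{S_t}(x)$. If it is, label the leaf with $\mathcal P(x)$, obtained from the Backup Oracle.

A query goes through the stages in order and returns the first label it finds. If it finds none, it calls the Backup Oracle. The answer is always correct, because $q\in C_{S_t}(q)$.

Stage $t$ has depth $O(t)$ and size $2^{O(t)}$. Building it takes $2^{O(t)}\log n$ time and $2^{O(t)}$ oracle calls. To obtain a single tree, attach a copy of stage $2t$ at each unlabelled leaf of stage $t$. This tree has size at most $\prod_t2^{O(t)}=n^{O(\delta)}$, since $\sum_t t\le2\delta\log_2n$. The constants in these exponents depend only on $d$. So for small enough $\delta$, the size, the construction time and the number of oracle calls are all $O(n^\varepsilon)$.

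**Query time.** Fix a linear decision tree $T^*$ that solves $\mathcal P$. Let $\ell(q)$ be the depth of the leaf of $T^*$ that $q$ reaches. Let $F_t$ be the event that $\mathcal P$ is not constant on $C_{S_t}(q)$, which means that stage $t$ has no answer for $q$.

If $C_{S_t}(q)$ lies in every halfspace on the path of $q$ in $T^*$, then the whole cell reaches one leaf of $T^*$, and $F_t$ does not occur. So if $F_t$ occurs and $\ell(q)\le t$, some halfspace in the first $t$ levels of $T^*$ contains $q$ but not $C_{S_t}(q)$. There are fewer than $2^{t+1}$ halfspaces in these levels. The Lemma with $m=4^t$ and a union bound give
$$\Pr[F_t]\ \le\ \Pr[\ell(q)>t]+2d(d+1)\,2^{-t}. \tag{1}$$

The first stage costs $O(1)$. After a failure at stage $t$, the next step costs $O(t)$: it is either stage $2t$ or the Backup Oracle, and in the latter case $\log_2n<2t/\delta$. The expected query time is therefore $O\big(1+\sum_t t\Pr[F_t]\big)$.

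The powers of two below $\ell(q)$ sum to at most $2\ell(q)$, and $\sum_t t2^{-t}\le2$. So (1) gives
$$\sum_t t\Pr[F_t]\ \le\ \mathbb E\Big[\sum_{t<\ell(q)}t\Big]+2d(d+1)\sum_t t2^{-t}\ \le\ 2\mu_D(T^*)+4d(d+1).$$
This proves the theorem. ∎

## 5. The two subroutines

**Proof of (A).** Use induction on $d$. For $d=0$ a single leaf suffices. Otherwise write points as $(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Each given function either does not depend on $z$, or is a nonzero multiple of $z-a_i(y)$ for some affine $a_i$. Recursively build a tree in $\mathbb R^{d-1}$ for the functions of the first kind and all differences $a_i-a_j$. These are at most $N^2$ functions.

At each leaf, the order of the values $a_i(y)$, including ties, is the same for all $y$ reaching that leaf. Read this order from the stored point. Append a balanced binary search that places $z$ at one of the distinct values $a_i(y)$ or in one of the open intervals they determine. This fixes all the signs. For each outcome, store a point realizing it on the vertical line over the old stored point.

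This step adds $O(\log N)$ to the depth, multiplies the number of leaves by at most $2N+1$, and takes polynomial time per leaf. Since $d$ is fixed, the bounds follow. ∎

**Proof of (B).** Write $C=\{x: a_i\cdot x+b_i\ge0\text{ for all }i\}$ and let $k=\dim C$. The cone
$$K=\{(x,s): s\ge0,\ a_i\cdot x+b_is\ge0\text{ for all }i\}$$
has dimension $k+1$ and contains no line. Its slice at $s=1$ is $C$. By (C), it has at most $(N+1)^d$ extreme rays, which we find by trying all sets of $d$ constraints.

Again by (C), $K$ is the union of the cones generated by $k+1$ linearly independent extreme rays. Each such cone is cut out of the span of $K$ by $k+1$ inequalities, so its slice at $s=1$ is a $k$-dimensional simplex. Thus $C$ is a union of $N^{O(1)}$ closed simplices. Because $C$ is connected, $\mathcal P$ is constant on $C$ exactly when it is constant on each of them. Ask the Interference Oracle about each one. ∎

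## 6. Remarks

Neither remark is needed for the proof above.

**Remark 1 (lower-dimensional simplices).** In [2], a simplex is an intersection of at most $d+1$ closed halfspaces. Read literally, this excludes a segment in the plane. If $D$ gives every hyperplane probability zero, our proof works with the literal definition. The cell of $q$ is then almost surely full-dimensional, so lower-dimensional cells can be left untested and unlabelled. Subroutine (B) then submits only full-dimensional simplices.

For arbitrary $D$, the theorem itself requires lower-dimensional simplices. Let $D$ be uniform on a segment $\sigma\subset\mathbb R^2$ and let $\mathcal P$ be the indicator of $\sigma$, which four linear tests decide. An intersection of three closed halfplanes that contains two points of $\sigma$ also contains a point outside $\sigma$. Under the literal definition, each oracle call therefore distinguishes $\mathcal P$ from the indicator of $\sigma\setminus\{z\}$ for at most one $z$. A correct structure would have to send almost every query to the Backup Oracle.

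**Remark 2 (high probability).** The proof in [2] also shows that, with probability $1-\exp(-n^{\Omega(1)})$ over the construction, the query bound holds in expectation over $q$ alone. Standard amplification gives the same here.

Define the cost of a query as the depth of its leaf, plus $\log_2n$ if that leaf is unlabelled. The cost is at most some $M=O(\log n)$. By Section 4, its overall mean is $\kappa=O(\inf_{T^*}\mu_D(T^*)+1)$. Build $R=\lceil n^{\varepsilon/3}\rceil$ independent trees with parameter $\varepsilon/3$. Run each on $R$ fresh samples and keep the one with the least average cost. This stays within the $O(n^\varepsilon)$ budget.

By Markov's inequality, some tree has mean cost at most $2\kappa$, except with probability $2^{-R}$. By Hoeffding's inequality, every observed average is within $1$ of the corresponding mean, except with probability $2R\,e^{-2R/M^2}$. Outside these two events, the chosen tree has mean cost at most $2\kappa+2$.
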